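\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\lI}{\ell_{\mathrm I}}
\newcommand{\lII}{\ell_{\mathrm{II}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Transverse stability of $b$-KP waves]{A short proof and a correction of the
transverse stability criterion for periodic $b$-KP waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Fan, Wang and Xu gave a criterion for the spectral stability of small periodic
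waves of the $b$-KP equation under co-periodic transverse perturbations. We give a
short, self-contained proof of both of its instability assertions and of its long-wave
stability assertions. An exact Jordan chain reduces the criterion to the monotonicity
of the wave speed, and one change of variable places all other eigenvalues on the
imaginary axis. The remaining assertion, that certain $b$-KP-I waves are stable at every
transverse wavelength, is false. We find the sharp range of wavelengths in which it
holds, and show that for $b\ne-1$ all sufficiently small waves are transversely unstable
in the $b$-KP-I flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A wave train that is stable in one space dimension may still be destroyed by
perturbations that vary along its crests. The study of this effect goes back to
Kadomtsev and Petviashvili \cite{KP}. For periodic waves of KP-type equations, Johnson
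and Zumbrun \cite{JZ} found a long-wave instability index, and Haragus \cite{Har}
analyzed the spectrum at small amplitude; see also \cite{BKP}.

We consider the $b$-KP equation
\begin{equation}\label{bKP}
\left[(1-\p_x^2)u_t+(b+1)uu_x+\kappa u_x-bu_xu_{xx}-uu_{xxx}\right]_x+\sigma u_{yy}=0,
\qquad \kappa>0,
\end{equation}
which is called $b$-KP-I if $\sigma=-1$ and $b$-KP-II if $\sigma=1$. Its
$y$-independent solutions include those of the $b$-family equation \cite{HS}. For $b=2$,
line solitary waves were studied in \cite{CJ,GLP}. Small periodic waves were treated for
general $b$ by Chen, Fan, Wang and Xu \cite{CFWX}, and their method has since been
applied to the $b$-Novikov equation \cite{LHC}. This paper concerns the main theorem of
\cite{CFWX}, their Theorem 1.1, on perturbations with the same period as the wave.

\subsection{Main results}
Fix $\kappa,k>0$ and $b\neq-1$, and put $c_0=\kappa/(1+k^2)$. We consider any family of
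traveling waves $u=w(k(x-ct))$, with $w$ real, even and $2\pi$-periodic, such that
\begin{equation}\label{family}
w=a\cos z+O(a^2)\ \text{ in }H^2,\qquad c=c_0+O(a^2),\qquad
a=\frac1\pi\int_0^{2\pi}w\cos z\,dz\to0 .
\end{equation}
The waves of \cite[Lemma 2.1]{CFWX} form such a family. Perturbations have the form
$e^{k(\lambda t+i\ell y)}V(k(x-ct))$ with $V$ of period $2\pi$. The admissible values of
$\lambda$ are the \emph{eigenvalues at $\ell$}; see Definition \ref{def}. Set
\begin{equation}\label{Gamma}
\Gamma=(b+1)\big[b+1+(7-2b)k^2\big],\qquad
\lI^2=\frac{12\kappa k^2}{1+7k^2},\qquad \lII^2=\frac{4\kappa k^2}{1+3k^2}.
\end{equation}
The set $\{\Gamma<0\}$ is the shaded region of \cite[Figure 1]{CFWX}, that is,
$k^2>\frac{b+1}{2b-7}$ with $b<-1$ or $b>\frac72$.

\begin{theorem}[Long-wave criterion]\label{thm1}
Fix $\bar\ell>0$, with $\bar\ell<\lI$ if $\sigma=-1$ and $\bar\ell<\lII$ if $\sigma=1$.
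For all sufficiently small $a\ne0$, the wave is spectrally stable under co-periodic
longitudinal perturbations, and there is a number
\[
\theta=\frac{(1+k^2)^2\,\Gamma}{12\kappa k^2}\,a^2+O(a^4),
\]
positive if $\Gamma>0$ and negative if $\Gamma\le0$, such that the following hold for
$0<|\ell|\le\bar\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\ell^2\ge-\sigma\theta$, all eigenvalues at $\ell$ are purely imaginary.
\item If $\ell^2<-\sigma\theta$, all but two are purely imaginary. These two are real,
simple and of opposite signs.
\end{enumerate}
\end{theorem}

\begin{theorem}[Instability at finite wavelength]\label{thm2}
Let $\sigma=-1$ and $\Gamma\le0$. For all sufficiently small $a\ne0$ there is an $\ell$,
with $\ell^2=\lI^2+O(a^2)$, at which an eigenvalue $\lambda$ has positive real part. If
$\Gamma<0$, then
\[
\Re\lambda=|a|\sqrt{\frac{|\Gamma|}{2(1+4k^2)}}+O(a^2).
\]
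\end{theorem}

Theorem 1.1 of \cite{CFWX} consists of four assertions about small waves. In the last
two, longitudinal stability is a hypothesis.
\begin{enumerate}[label=(\roman*)]
\item For $b$-KP-I with $\Gamma>0$, the wave is transversely unstable.
\item For $b$-KP-II with $\Gamma<0$, the wave is transversely unstable.
\item For $b$-KP-II with $\Gamma>0$, the wave is stable under long-wave transverse
perturbations.
\item For $b$-KP-I with $\Gamma<0$, the wave is transversely stable.
\end{enumerate}
Theorem \ref{thm1} proves (i)--(iii), with the same threshold as in \cite{CFWX} and
with an explicit meaning of ``long-wave''. It also shows that the longitudinal
hypothesis, which we read as co-periodic like the rest of the statement, always holds.

\emph{We do not prove \textup{(iv)} as stated, because it is false.} By
\cite[Definition 3.1]{CFWX} it asserts stability at every $\ell\ne0$, and Theorem
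\ref{thm2} contradicts this throughout $\{\Gamma<0\}$. Theorem \ref{thm1} proves (iv)
for $|\ell|\le\bar\ell$, for any $\bar\ell<\lI$, and Theorem \ref{thm2} shows that $\lI$
cannot be increased. Remark \ref{rem} locates the error.

The curve $\Gamma=0$ is left out of the precise statements in
\cite[Section 4]{CFWX}. Our theorems show that it behaves like the shaded region: the
$b$-KP-I waves are unstable at a finite wavelength, and the $b$-KP-II waves at long
wavelengths.

The proof of Theorem \ref{thm1} has two steps. First, a symmetry of \eqref{bKP} lets us
assume that $w$ has zero mean. Then $\p_zw$ and $\p_aw$ form an exact Jordan chain at
$\ell=0$, and $\theta$ has the sign of $a\,dc/da$. This removes the third-order profile,
the second wave parameter and the expansion of the reduced matrix used in \cite{CFWX}.
For $\Gamma\ne0$, the second harmonic of $w$ is all we compute. Second, after a change of
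variable the linearized operator is a small \emph{bounded} perturbation of its value at
$a=0$. The other eigenvalues therefore stay separated, and reflection symmetry keeps
them on the imaginary axis. No Krein signature is needed.

Several ingredients are borrowed. The restriction to zero-mean perturbations and the
off-diagonal $2\times2$ reduction come from \cite{Har}, and are also used in \cite{CFWX}.
Obtaining generalized eigenfunctions by differentiating a family of waves is standard
\cite{BJ,CFWX}, and the index of \cite{JZ} is likewise a derivative along such a family.
Straightening the leading coefficient by a diffeomorphism of the circle is a familiar
step in quasilinear KAM theory \cite{BBM}. The collision computation behind Theorem
\ref{thm2} is the one that \cite[Section 5]{CFWX} applies to non-periodic perturbations,
which we do not consider here. No result of \cite{CFWX} is used.

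Section \ref{sec2} constructs the waves and Section \ref{sec3} sets up the spectral
problem. Section \ref{sec4} proves both theorems. Two signs needed only when $\Gamma=0$
are computed in Appendix \ref{app}.

\subsection{Notations}
All function spaces consist of $2\pi$-periodic functions of $z$. The subscript in $L^2_0$
and $H^1_0$ means zero mean, and $P$ is the orthogonal projection onto $L_0^2$. We write
$f=\sum\hat f(n)e^{inz}$. A prime or $\p$ denotes $d/dz$, and a dot denotes $d/da$.
Finally,
\[
M=1-k^2\p^2,\qquad j_n=\frac{n}{1+k^2n^2},\qquad d_n=c_0k^2(n^2-1),
\]
so that $\p M^{-1}$ has symbol $ij_n$ and $c_0M-\kappa$ has symbol $d_n$.

\section{Small periodic traveling waves}\label{sec2}

The nonlinearity of \eqref{bKP} is described by the symmetric bilinear map
\[
\cQ(f,g)=(b+1)fg-k^2\big(fg''+(b-1)f'g'+f''g\big),
\]
which is bounded from $H^2\times H^2$ to $L^2$. It sends $(e^{imz},e^{inz})$ to
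$Q_{m,n}e^{i(m+n)z}$, where
\[
Q_{m,n}=b+1+k^2\big(m^2+(b-1)mn+n^2\big)=Q_{n,m}=Q_{-m,-n}.
\]
In particular,
\begin{equation}\label{QQ}
Q_{1,1}=(b+1)(1+k^2),\qquad Q_{2,-1}=b+1+(7-2b)k^2,\qquad
Q_{1,1}Q_{2,-1}=(1+k^2)\Gamma .
\end{equation}
Integrating twice, we see that $w(k(x-ct))$ solves \eqref{bKP} if and only if
\begin{equation}\label{profile}
P\big[(cM-\kappa)w-\tfrac12\cQ(w,w)\big]=0 .
\end{equation}
The coefficient of $w''$ is $-k^2(c-w)$, so small $H^2$ solutions with $c$ near $c_0$ are
smooth. For them, \eqref{profile} is equivalent to
\begin{equation}\label{L}
\cL w'=0,\qquad\text{where}\quad \cL=\cL[w,c]=cM-\kappa-\cQ(w,\cdot).
\end{equation}

\begin{lemma}\label{lem:wave}
There is an analytic curve $a\mapsto(w_a,c_a)\in H^2\times\R$ of solutions of
\eqref{profile} through $(0,c_0)$, with $w_a=a(\cos z+v_a)$, where $v_0=0$ and $v_a$ is
real, even and has only modes $|n|\ge2$. Every solution of this form with $a\neq0$ and
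$(a,v,c-c_0)$ small lies on the curve. Moreover, $w_{-a}=w_a(\cdot+\pi)$, $c_{-a}=c_a$,
and
\begin{equation}\label{speed}
(1+k^2)\,a\dot c_a=\frac{(1+k^2)^2\,\Gamma}{12\kappa k^2}\,a^2+O(a^4).
\end{equation}
For small $a\ne0$, $a\dot c_a$ is positive if $\Gamma>0$ and negative if $\Gamma\le0$.
\end{lemma}

\begin{proof}
After division by $a$, equation \eqref{profile} reads
\[
(cM-\kappa)(\cos z+v)-\tfrac a2P\cQ(\cos z+v,\cos z+v)=0.
\]
At $(a,v,c)=(0,0,c_0)$ its derivative in $(v,c)$ is
$(\tilde v,\tilde c)\mapsto(c_0M-\kappa)\tilde v+\tilde c(1+k^2)\cos z$. This is an
isomorphism onto the real even functions in $L^2_0$. The analytic implicit function
theorem gives the curve and its uniqueness, and uniqueness gives the symmetry in $a$.

Write $w=w_a$. Its Fourier coefficients are real and even, $\hat w(1)=a/2$, and for
$n\ne0$,
\begin{equation}\label{modes}
\big[d_n+(1+k^2n^2)(c_a-c_0)\big]\hat w(n)=\frac12\sum_mQ_{n-m,m}\hat w(n-m)\hat w(m).
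\end{equation}
Since $\cQ(w,w)=a^2\cQ(\cos z,\cos z)+O(a^3)$, the modes $|n|\ge2$ give
\begin{equation}\label{w2}
w=a\cos z+2\hat w(2)\cos2z+O(a^3)\ \text{ in }H^2,\qquad
\hat w(2)=\frac{Q_{1,1}}{8d_2}a^2+O(a^3).
\end{equation}
The mode $n=1$ then gives $(1+k^2)(c_a-c_0)=Q_{2,-1}\hat w(2)+O(a^3)$. As $c_a$ is
analytic and even, \eqref{speed} follows from \eqref{QQ} and $d_2=3\kappa k^2/(1+k^2)$.
This settles the sign for $\Gamma\ne0$. For $\Gamma=0$ see Appendix \ref{app}.
\end{proof}

\section{The spectral problem}\label{sec3}

Put $\mu=-\sigma\ell^2$. Linearizing \eqref{bKP} on perturbations
$e^{k(\lambda t+i\ell y)}V(k(x-ct))$ gives $\cT V=0$, where
\[
\cT=\cT[w,c](\lambda,\mu)=\lambda\,\p M-\p^2\cL+\mu .
\]
The longitudinal problem is $\lambda MV=\p\cL V$.

\begin{definition}\label{def}
A number $\lambda$ is an eigenvalue at $\ell\ne0$ if $\cT:H^4\to L^2$ is not invertible.
The wave is transversely spectrally stable if there is no eigenvalue with $\Re\lambda>0$
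at any $\ell\neq0$.
\end{definition}

\subsection{Reduction to waves of zero mean}
Let $(w,c)$ satisfy \eqref{family}, and let $h=O(a^2)$ be the mean of $w$. Define
\[
s=1+bh/\kappa,\qquad W=(w-h)/s,\qquad C=(c-h)/s .
\]
Since $\cQ(h,\cdot)=h(M+b)$, we have $\cL[w,c]=s\cL[W,C]$. By \eqref{L}, $(W,C)$ is a
traveling wave, and by Lemma \ref{lem:wave} it equals $(w_{a/s},c_{a/s})$. Furthermore,
\[
\cT[w,c](\lambda,\mu)=s\,\cT[W,C](\lambda/s,\mu/s).
\]
Because $s=1+O(a^2)$, it suffices to prove both theorems for $(w,c)=(w_a,c_a)$, with
$\bar\ell$ slightly enlarged. We work with these waves from now on.

\subsection{The linearized operator}
On $L_0^2$, with domain $H^1_0$, define
\[
\cA_a(\mu)=\p M^{-1}\cL-\mu\,\p^{-1}M^{-1}.
\]
Expanding the derivatives shows that
$\cL V=M\big((c-w)V\big)+(b-3)k^2w'V'-(\kappa+bw)V$. Hence
\begin{equation}\label{transport}
\begin{aligned}
\cA_a(\mu)V&=\big((c-w)V\big)'+\cB_a(\mu)V,\\
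\cB_a(\mu)&=\p M^{-1}\big[(b-3)k^2w'\p-\kappa-bw\big]-\mu\,\p^{-1}M^{-1}.
\end{aligned}
\end{equation}
The bracket maps $L^2$ to $H^{-1}$, and $\p M^{-1}$ maps $H^{-1}$ to $L^2_0$. Thus
$\cB_a(\mu)$ is bounded on $L^2_0$, and $\|\cB_a(\mu)-\cB_0(\mu)\|=O(a)$. The operator
$\cA_a(\mu):H^1_0\to L^2_0$ is analytic in $(a,\mu)$, and its eigenfunctions are smooth
by \eqref{transport}.

The operator $\cT$ is elliptic, hence Fredholm of index zero. For $\mu\ne0$, integrating
$\cT V=0$ shows that $V$ has zero mean, and on such functions
$\cT=\p M(\lambda-\cA_a(\mu))$. So the eigenvalues at $\ell$ are exactly those of
$\cA_a(\mu)$. In the same way, the nonzero longitudinal eigenvalues are those of
$\cA_a(0)$.

The operator $\cA_a(\mu)$ is real, and it anticommutes with the reflection $z\mapsto-z$
because $w$ is even. Its spectrum is therefore invariant under
$\lambda\mapsto-\bar\lambda$. At $a=0$ it is skew-adjoint, with
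\[
\cA_0(\mu)e^{inz}=i\omega_ne^{inz},\qquad
\omega_n=\omega_n(\mu)=\frac{c_0k^2(n^4-n^2)+\mu}{n+k^2n^3}=-\omega_{-n},\qquad n\ne0 .
\]

\begin{lemma}\label{lem:freq}
If $\mu\le\lI^2$, then $\omega_2<\omega_3<\cdots$. The gaps $\omega_{n+1}-\omega_n$ tend
to $c_0$, uniformly for bounded $\mu$. Also $\omega_1=\mu/(1+k^2)$ and
\begin{equation}\label{gaps}
\omega_2-\omega_1=\frac{(1+7k^2)(\lI^2-\mu)}{2(1+k^2)(1+4k^2)},\qquad
\omega_2+\omega_1=\frac{3(1+3k^2)(\lII^2+\mu)}{2(1+k^2)(1+4k^2)}.
\end{equation}
\end{lemma}

\begin{proof}
For real $n\ge2$, the derivative $d\omega_n/dn$ has the sign of
\[
c_0k^2\big[3n^4-n^2+k^2(n^6+n^4)\big]-\mu(1+3k^2n^2)\ \ge\
11\kappa k^2n^2-\tfrac{36}{7}\kappa k^2n^2>0 .
\]
Here we used $1+3k^2n^2\le\frac37n^2(1+7k^2)$. The limit follows from
$\omega_n=c_0n+O(1/n)$, and the formulas follow by substitution.
\end{proof}

We shall twice use the following standard reduction; compare
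\cite[Chapter VII, \S1.3]{Kato}.

\begin{lemma}\label{lem:two}
Let $m\ne n$. Suppose that a circle encloses $i\omega_m(\mu_0)$ and $i\omega_n(\mu_0)$,
and that the eigenvalues of all other modes lie outside it. Let $\Pi_0$ be the orthogonal
projection onto $Y=\operatorname{span}\{e^{imz},e^{inz}\}$. For $(a,\mu)$ near
$(0,\mu_0)$, let $X$ be the spectral subspace of $\cA_a(\mu)$ belonging to the inside of
the circle. Then $\Pi_0:X\to Y$ is an isomorphism. Its inverse is analytic in $(a,\mu)$
with values in $H_0^1$, and is the identity at $a=0$.
\end{lemma}

\begin{proof}
By a Neumann series, the resolvent on the circle is analytic in $(a,\mu)$ as a map
$L_0^2\to H^1_0$. So is the Riesz projection $\Pi$ onto $X$. It equals $\Pi_0$ at $a=0$,
and so has rank two. The inverse is $\Pi(\Pi_0\Pi|_Y)^{-1}$.
\end{proof}

\section{Periodic perturbations}\label{sec4}

In the first two subsections, $I\subset(-\lII^2,\lI^2)$ is a compact interval that
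contains $-\sigma\bar\ell^{\,2}$ and has $0$ in its interior. By Lemma \ref{lem:freq}
there is $r>0$ such that
\[
\omega_2-|\omega_1|\ge4r,\qquad\omega_{n+1}-\omega_n\ge4r\qquad(n\ge2,\ \mu\in I).
\]

\subsection{The higher modes}
The perturbation $\cA_a-\cA_0$ has size $|an|$ on the $n$th mode, while the gaps between
eigenvalues are bounded. We remove its first-order part before perturbing.

\begin{lemma}\label{lem:high}
For small $a$ and all $\mu\in I$, the operator $\cA_a(\mu)$ has two eigenvalues, counted
with multiplicity, in the disc $|\lambda|<|\omega_1|+2r$. The rest of its spectrum is
purely imaginary.
\end{lemma}

\begin{proof}
Define a diffeomorphism $\eta$ of the circle and an operator $U$ by
\[
\eta(z)=\gamma\int_0^z\frac{d\zeta}{c-w(\zeta)},\qquad Uf=\eta'\cdot(f\circ\eta),
\]
where $\gamma>0$ is fixed by $\eta(2\pi)=2\pi$. Then $U$ is an isomorphism of $L^2_0$ and
of $H^1_0$, and $\big((c-w)Uf\big)'=\gamma Uf'$. By \eqref{transport},
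\[
\frac{c_0}{\gamma}\,U^{-1}\cA_a(\mu)U=\cA_0(\mu)+E,\qquad
E=\frac{c_0}{\gamma}\,U^{-1}\cB_a(\mu)U-\cB_0(\mu).
\]
As $a\to0$, we have $\gamma\to c_0$ and $\eta\to\mathrm{id}$ in $C^1$. So $U^{\pm1}$ stay
bounded, and both $U^{-1}$ and $U^*:g\mapsto P(g\circ\eta^{-1})$ tend strongly to the
identity. It follows that $U^{-1}KU\to K$ in norm for every compact $K$. Now
$\cB_0(\mu)=-\kappa\p M^{-1}-\mu\p^{-1}M^{-1}$ is a combination of two fixed compact
operators, and $\|\cB_a-\cB_0\|=O(a)$. Hence $\|E\|<r$ for small $a$, uniformly in
$\mu\in I$.

Consider the open discs $|\lambda|<|\omega_1|+r$ and $|\lambda-i\omega_n|<r$, $|n|\ge2$.
Their closures are disjoint. Outside their union, $\|(\cA_0-\lambda)^{-1}\|\le1/r$,
because $\cA_0$ is skew-adjoint. So for $0\le t\le1$ the spectrum of $\cA_0+tE$ lies in
the discs, and the Riesz projection of each disc has a rank independent of $t$. Thus
$\cA_0+E$ has two eigenvalues in the central disc and exactly one in each of the others.

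Each disc is invariant under $\lambda\mapsto-\bar\lambda$, and so is the spectrum of
$\cA_0+E$. An eigenvalue that is alone in its disc is therefore purely imaginary.
Multiplying by $\gamma/c_0=1+o(1)$ gives the lemma.
\end{proof}

\subsection{Long wavelength transverse perturbations}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to locate the two central eigenvalues. Apply Lemma \ref{lem:two} to the modes
$\pm1$ and the circle $|\lambda|=|\omega_1|+2r$. Since $I$ is compact, it applies for all
$\mu\in I$ once $a$ is small. Let $\varphi,\psi\in X$ be the unique vectors with
$\Pi_0\varphi=\cos z$ and $\Pi_0\psi=\sin z$.

The space $X$ is invariant under complex conjugation and under reflection. By uniqueness,
$\varphi$ is real and even, and $\psi$ is real and odd. Since $\cA_a(\mu)$ reverses
parity,
\[
\cA_a(\mu)\psi=p\,\varphi,\qquad\cA_a(\mu)\varphi=-q\,\psi,
\]
where $p$ and $q$ are real and analytic in $(a,\mu)$. The two eigenvalues are the roots
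of $\lambda^2=-pq$.

We know $p$ and $q$ exactly on both axes. At $a=0$ we have $\varphi=\cos z$ and
$\psi=\sin z$, so $p=q=\mu/(1+k^2)$. At $\mu=0$, differentiating \eqref{profile} in $z$
and in $a$ gives
\[
\cA_a(0)\,w_a'=0,\qquad \cA_a(0)\,\dot w_a=-\dot c_a\,w_a' .
\]
Both $w_a'$ and $\dot w_a$ have zero mean, so they belong to the generalized kernel and
hence to $X$. Comparing first harmonics, we get $\psi=-w_a'/a$ and $\varphi=\dot w_a$.
Therefore
\[
p(a,0)=0,\qquad q(a,0)=-a\dot c_a .
\]

Translation by $\pi$ conjugates $\cA_a$ to $\cA_{-a}$ and acts as $-1$ on $Y$, so $p$ and
$q$ are even in $a$. Consequently $\p_\mu p$ and $\p_\mu q$ both equal
$(1+k^2)^{-1}+O(a^2)$ on $I$. Thus $p$ and $q$ are increasing in $\mu$, the only zero of
$p$ is $\mu=0$, and the only zero of $q$ is
\[
\theta=(1+k^2)\,a\dot c_a\,\big(1+O(a^2)\big).
\]
Lemma \ref{lem:wave} gives the stated expansion and sign of $\theta$. Finally,
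\[
\lambda^2=-pq=\frac{\mu(\theta-\mu)}{(1+k^2)^2}\big(1+O(a^2)\big)
=\frac{\ell^2(-\sigma\theta-\ell^2)}{(1+k^2)^2}\big(1+O(a^2)\big).
\]
Together with Lemma \ref{lem:high}, this proves (a) and (b). The case $\mu=0$ gives
longitudinal stability.
\end{proof}

\subsection{Finite wavelength transverse perturbations for $b$-KP-I}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:freq}, $i\omega_1=i\omega_2$ is an eigenvalue of $\cA_0(\lI^2)$ of
multiplicity exactly two. Apply Lemma \ref{lem:two} with a small circle centered there.
For $\mu$ near $\lI^2$ it gives a basis $f_1,f_2$ of $X$ with
\[
f_m=e^{imz}+O(a)\ \text{ in }H^1,\qquad \hat f_m(n)=\delta_{mn}\qquad(m,n\in\{1,2\}).
\]
Write $-i\cA_a(\mu)f_m=N_{1m}f_1+N_{2m}f_2$. Then $N_{nm}$ is the $n$th Fourier
coefficient of $-i\cA_a(\mu)f_m$. For any $V\in H_0^1$, the $n$th coefficient of
$-i\cA_a(\mu)V$ is
\begin{equation}\label{matrix}
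\big[\omega_n+n(c_a-c_0)\big]\hat V(n)-j_n\sum_{m\ne0}Q_{n-m,m}\,\hat w(n-m)\,\hat V(m).
\end{equation}
Thus $-i\cA_a(\mu)$ commutes with complex conjugation of Fourier coefficients, and this
conjugation preserves $X$. By uniqueness, $f_1$ and $f_2$ have real coefficients, and the
matrix $N$ is real. From \eqref{matrix},
\begin{equation}\label{N}
N=\begin{pmatrix}\omega_1&-\frac12j_1Q_{2,-1}\,a\\[2pt]
-\frac12j_2Q_{1,1}\,a&\omega_2\end{pmatrix}+O(a^2).
\end{equation}
By \eqref{gaps} and the intermediate value theorem, $N_{11}=N_{22}$ at some
$\mu=\lI^2+O(a^2)$. For this $\mu$, the operator $\cA_a(\mu)$ has the eigenvalues
$i\big(N_{11}\pm\sqrt{N_{12}N_{21}}\big)$, and \eqref{QQ} gives
\[
N_{12}N_{21}=\frac{\Gamma}{2(1+4k^2)}\,a^2+O(a^3).
\]
If $\Gamma<0$ this product is negative, and the theorem follows. If $\Gamma=0$ it is
still negative, by Appendix \ref{app}.
\end{proof}

\begin{remark}\label{rem}
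Assertion (iv) rests on \cite[Lemma 4.2]{CFWX}, which infers stability at finite
wavelengths from the fact that all modes have the same Krein signature at $a=0$. That
inference needs a symmetric energy at $a\ne0$ as well, and $\cL$ is in general not
symmetric. Its two couplings between the modes $1$ and $2$ are proportional to $Q_{1,1}$
and $Q_{2,-1}$, and these have opposite signs exactly when $\Gamma<0$. For example, let
$b=5$, $k^2=3$ and $\kappa=1$, so that $\Gamma=-18$. At $\ell^2=\frac{18}{11}+O(a^2)$
there are eigenvalues $\frac{9i}{22}\pm\frac{3|a|}{\sqrt{13}}+O(a^2)$.
\end{remark}

\appendix
\section{The curve $\Gamma=0$}\label{app}

Let $\Gamma=0$. Since $b\ne-1$, we have $Q_{1,1}\neq0$ and $Q_{2,-1}=0$. That is,
$b+1=(2b-7)k^2$, which forces $b<-1$ or $b>\frac72$. Then $Q_{1,2}=4(b-1)k^2$ and
$Q_{3,-2}=4(3-b)k^2$, so
\begin{equation}\label{sign}
Q_{1,2}\,Q_{3,-2}<0 .
\end{equation}

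\begin{proof}[Proof that $a\dot c_a<0$]
By \eqref{w2}, the equations \eqref{modes} for $n=3$ and $n=1$ read
\[
d_3\hat w(3)=\tfrac a2\,Q_{1,2}\,\hat w(2)+O(a^4),\qquad
\tfrac a2(1+k^2)(c_a-c_0)=Q_{3,-2}\,\hat w(3)\,\hat w(2)+O(a^6).
\]
Hence $(1+k^2)(c_a-c_0)=d_3^{-1}Q_{1,2}Q_{3,-2}\,\hat w(2)^2+O(a^5)$. By \eqref{w2} and
\eqref{sign}, the first nonzero Taylor term of $c_a-c_0$ is a negative multiple of $a^4$.
\end{proof}

\begin{proof}[Proof that $N_{12}N_{21}<0$]
Compute $N_{12}$ from \eqref{matrix} with $n=1$ and $V=f_2$. The terms $m=2$ and $m=-1$
vanish because $Q_{2,-1}=0$, and all terms containing $\hat f_2(1)$ vanish. The terms
with $|1-m|\ge3$ pair the $O(a^3)$ remainder in \eqref{w2} with $f_2-e^{2iz}=O(a)$. Only
$m=3$ is left, so
\[
N_{12}=-j_1Q_{3,-2}\,\hat w(2)\,\hat f_2(3)+O(a^4).
\]
The third Fourier coefficient of the identity $-i\cA_a(\mu)f_2=N_{12}f_1+N_{22}f_2$ gives
\[
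(\omega_3-\omega_2)\hat f_2(3)=\tfrac12j_3Q_{1,2}\,a+O(a^2).
\]
Combining these with \eqref{w2} and \eqref{N}, we obtain
\[
N_{12}N_{21}=\frac{j_1j_2j_3\,Q_{1,1}^2\,Q_{1,2}\,Q_{3,-2}}{32\,d_2\,(\omega_3-\omega_2)}\,a^4
+O(a^5).
\]
This is negative for small $a\ne0$, by \eqref{sign} and Lemma \ref{lem:freq}.
\end{proof}

\end{document}
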